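\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,scale={0.75,0.76}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\SHF}{\mathscr Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathfrak M}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Small-ball moments of the Critical $2d$ SHF]
{A short proof of the small-ball moment asymptotics for the
Critical $2d$ Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zygouras showed that the $h$-th moment of the Critical $2d$ Stochastic
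Heat Flow, averaged over a ball of radius $\epsilon$, grows like
$(\log\frac1\epsilon)^{\binom h2+o(1)}$. We give a short and elementary proof,
with no $o(1)$ in the exponent. Two bounds on a conditional variance place each
collision diagram between two explicit products. In Laplace variables, the
smaller products can be summed exactly, and the sum of the larger ones is
controlled by a single test function.
\end{abstract}

\maketitle

\section{Introduction}

The Critical $2d$ Stochastic Heat Flow (SHF) of Caravenna, Sun and Zygouras
\cite{CSZ23a} gives a meaning to the equation
\[
\partial_t u=\tfrac12\Delta u+\beta\,\xi\,u,\qquad t>0,\ x\in\R^2,
\]
driven by a space-time white noise $\xi$. It is a family of random measures
$\SHF^\theta_{s,t}(\dd x,\dd y)$ on $\R^2\times\R^2$, obtained as the diffusive
scaling limit of the partition functions of two-dimensional directed polymers.
In this limit the disorder strength is sent to zero inside a critical window,
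and $\theta\in\R$ records the position in the window. The survey \cite{CSZ24}
describes the construction and its background. We keep the normalisation of
\cite{CSZ23a} and consider the one-time marginal
\[
\SHF^\theta_t(\varphi):=\int_{\R^2\times\R^2}\varphi(x)\,
\SHF^\theta_{0,t}(\dd x,\dd y),
\]
whose mean is $\frac12\int\varphi$.

Let $\cU_{B(x,\epsilon)}:=\frac1{\pi\epsilon^2}\mathbf 1_{B(x,\epsilon)}$, where
$B(x,\epsilon)$ is the open ball with centre $x$ and radius $\epsilon$. The
one-time marginal is a singular measure \cite{CSZ25}, so
$\SHF^\theta_t(\cU_{B(x,\epsilon)})$ tends to zero at almost every $x$. Its
higher moments diverge nevertheless, at the following rate.

\begin{theorem}\label{thm:main}
Fix an integer $h\ge2$, a time $t>0$ and $\theta\in\R$. There are constants
$c,C\in(0,\infty)$, depending only on $h,t,\theta$, such that for every
$\epsilon\in(0,1)$
\begin{equation}\label{eq:main}
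c\,\big(\log\tfrac1\epsilon\big)^{\binom h2}
\le\E\Big[\SHF^\theta_t\big(\cU_{B(0,\epsilon)}\big)^h\Big]
\le C\,\big(1+\log\tfrac1\epsilon\big)^{\binom h2}.
\end{equation}
\end{theorem}

With $(\log\frac1\epsilon)^{\binom h2+o(1)}$ as the upper bound, this is the main
theorem of Liu and Zygouras \cite{LZ24}. Their upper bound adapts an induction of
Cosco and Zeitouni \cite{CZ23} on the length of a collision diagram. The induction
produces a triangular array of combinatorial coefficients, and the resulting double
series is split and optimised over a multiplier that depends on $\epsilon$. Their
lower bound starts from a moment inequality of \cite{CSZ23b}, which rests on the
Gaussian correlation inequality \cite{R14}. It then needs a second diagram estimate
to pass from heat kernels to balls.

Liu and Xie \cite{LX26} have since removed the $o(1)$ and treated moments of every
real order. They use a Gaussian convexity property related to Ehrhard's inequality,
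the geometric decomposition of Gu and Tsai \cite{GT26}, and a bootstrap argument.
See also \cite{BTZ26,H26} for fractional moments. Thus the statement of
Theorem~\ref{thm:main} is known, and the contribution of this note is its proof.
The method is limited to integer $h$.

The only fact about the SHF that we use is the formula expressing its integer
moments as sums over collision diagrams, which is also the starting point of
\cite{LZ24}. The proof has three steps.
\begin{enumerate}
\item The spatial integral of a diagram is the density at zero of a Gaussian
vector, hence a product of inverse conditional variances. Each of these variances
is at most the unconditional one, and at least that of the newest increments.
\item For the upper bound, Laplace variables turn the sum over diagrams into the
Neumann series of a positive operator. One explicit supersolution bounds the whole
series.
\item For the lower bound, Laplace variables turn the sum into an exponential
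series. The continuity theorem for Laplace transforms then gives its asymptotics
at a fixed time.
\end{enumerate}
In particular, we need no correlation or convexity inequality, no a priori bound
on the moments, and no pointwise estimate on the function $G_\theta$ that weights
the collisions.

Several ingredients come from earlier work. The upper estimate in
Lemma~\ref{lem:space} is essentially the one in \cite[Section~3]{LZ24}, and has
precursors in \cite{CSZ19,CZ23}. From \cite{LZ24} we also take the use of an
exponential multiplier together with the identity $1/A=\int_0^\infty e^{-sA}\dd s$
and the Laplace transform of $G_\theta$. Spatial integrals of diagrams were used for
lower bounds in \cite{CSZ23b} when $h=3$, and by Ganguly and Nam \cite{GN25}, who
read them as partition functions of a Gaussian free field in order to study the
limit $h\to\infty$. Bounding a Neumann series by a supersolution is a standard
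device. What we add is the lower estimate in Lemma~\ref{lem:space}, its exact
summation, and the particular supersolution of Lemma~\ref{lem:super}.

Section~\ref{sec:aux} states the moment formula and carries out the first step.
The two sides of \eqref{eq:main} are proved in Sections~\ref{sec:upper}
and~\ref{sec:lower}, which are independent of each other.

\section{Auxiliary results on moments}\label{sec:aux}

Throughout, $h\ge2$ and $\theta\in\R$ are fixed, and
\[
p:=\binom h2,\qquad q:=p-1,\qquad \ell(s):=\log s-\theta+\gamma,
\]
where $\gamma$ is Euler's constant. We use the convention $0^0=1$. All integrands
are non-negative, so sums and integrals may be interchanged freely. Let
\[
g_v(x):=\frac1{2\pi v}\,e^{-|x|^2/(2v)},\qquad
G_\theta(v):=\int_0^\infty\frac{e^{(\theta-\gamma)w}\,v^{w-1}}{\Gamma(w)}\,\dd w
\qquad(v>0,\ x\in\R^2).
\]
Since $\int_0^\infty e^{-sv}v^{w-1}\dd v=\Gamma(w)s^{-w}$, we have
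\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-sv}G_\theta(v)\,\dd v=\int_0^\infty e^{-w\ell(s)}\,\dd w
=\frac1{\ell(s)}\qquad\text{whenever }\ell(s)>0 .
\end{equation}

A \emph{pattern} of length $m\ge1$ is a sequence $I=(I_1,\dots,I_m)$ of two-element
subsets of $\{1,\dots,h\}$ with $I_r\ne I_{r-1}$ for $2\le r\le m$. There are
$pq^{m-1}$ such patterns. In the associated diagram, $h$ particles start at time $0$
from points $z_1,\dots,z_h\in\R^2$. The pair $I_r$ meets at time $a_r$ at the point
$x_r$, and separates at time $b_r$ at the point $y_r$. For $i\in I_r$, let
$(b_r^i,y_r^i)$ be the previous departure of particle $i$. That is,
$(b_r^i,y_r^i):=(b_k,y_k)$ for the largest $k<r$ with $i\in I_k$, and
$(b_r^i,y_r^i):=(0,z_i)$ if there is no such $k$.

The following formula comes from \cite{BC98,CSZ19,GQT21}. In this form it is
\cite[Theorem~2.3]{CSZ23b}.

\begin{theorem}[Moment formula]\label{thm:formula}
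For a probability density $\varphi\in C_c(\R^2)$,
\begin{equation}\label{eq:formula}
\E\big[(2\SHF^\theta_t(\varphi))^h\big]
=1+\sum_{m\ge1}\ \sum_{I}\
\int\limits_{0<a_1<b_1<\dots<a_m<b_m<t}
W_I(\vec a,\vec b\,)\prod_{r=1}^mG_\theta(b_r-a_r)\,\dd\vec a\,\dd\vec b ,
\end{equation}
where $I$ ranges over the patterns of length $m$ and
\begin{equation}\label{eq:W}
W_I(\vec a,\vec b\,):=(2\pi)^m\!\int\prod_{i=1}^h\varphi(z_i)
\prod_{r=1}^m\Big[g_{\frac{b_r-a_r}4}(y_r-x_r)
\prod_{i\in I_r}g_{\frac{a_r-b_r^i}2}(x_r-y_r^i)\Big]
\dd\vec z\,\dd\vec x\,\dd\vec y .
\end{equation}
\end{theorem}

By monotone convergence, \eqref{eq:formula} also holds for heat kernels and for
$\cU_{B(x,\epsilon)}$. It shows that the moments do not change when $\varphi$ is
translated. As in \cite{LZ24}, we first work with a heat kernel, and set
\[
\M_\delta(t):=\E\big[(2\SHF^\theta_t(g_{\delta/2}))^h\big],\qquad\delta\in(0,1).
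\]
We put $b_0:=0$ and use the time increments
\[
u_r:=a_r-b_{r-1},\qquad v_r:=b_r-a_r\qquad(1\le r\le m),
\qquad\text{with}\quad u_0:=0,\quad v_0:=\delta .
\]

\begin{lemma}[Integration of the spatial variables]\label{lem:space}
If $\varphi=g_{\delta/2}$, then for every pattern and all times
\begin{equation}\label{eq:space}
\prod_{r=1}^m\frac1{\delta+a_r}\ \le\ W_I(\vec a,\vec b\,)\ \le\
\prod_{r=1}^m\frac2{2u_r+u_{r-1}+v_{r-1}} .
\end{equation}
\end{lemma}

\begin{proof}
We sample the spatial variables in chronological order, without forcing the
particles to meet. Write $I_r=\{i_r,j_r\}$. Take independent planar Gaussian vectors
$z_i,\xi_r,\xi_r',\eta_r$ with respective densities $g_{\delta/2}$,
$g_{(a_r-b_r^{i_r})/2}$, $g_{(a_r-b_r^{j_r})/2}$, $g_{v_r/4}$. For $r=1,\dots,m$ in
turn, define
\[
x_r:=y_r^{i_r}+\xi_r,\qquad x_r':=y_r^{j_r}+\xi_r',\qquad
y_r:=x_r+\eta_r,\qquad D_r:=x_r-x_r' .
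\]
The joint density of $(\vec z,\vec x,\vec x\,',\vec y\,)$, evaluated at
$\vec x\,'=\vec x$, is the integrand of \eqref{eq:W}. Hence $(2\pi)^{-m}W_I$ is the
density at the origin of the centred Gaussian vector $(D_1,\dots,D_m)$.

The two Cartesian coordinates of this construction are independent and identically
distributed, and all variances below refer to one coordinate. Factorising the
density into conditional densities gives
\[
W_I=\prod_{r=1}^m\frac1{V_r},\qquad
V_r:=\operatorname{Var}(D_r\mid D_1,\dots,D_{r-1}).
\]

By induction on $r$, each of $x_r$ and $x_r'$ is the sum of a subfamily of our
independent vectors, with total variance at most $(\delta+a_r)/2$. The common terms
cancel in $D_r$, so
\[
V_r\le\operatorname{Var}(D_r)\le\delta+a_r .
\]

In the other direction, $D_r=(y_r^{i_r}-y_r^{j_r})+(\xi_r-\xi_r')$, and
$\xi_r-\xi_r'$ is independent of $(y_r^{i_r},y_r^{j_r},D_1,\dots,D_{r-1})$. Let
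$r\ge2$. Both $b_r^{i_r}$ and $b_r^{j_r}$ are at most $b_{r-1}$, and one of them is
at most $b_{r-2}$ because $I_r\neq I_{r-1}$. Therefore
\[
V_r\ge\operatorname{Var}(\xi_r-\xi_r')\ge a_r-\tfrac12(b_{r-1}+b_{r-2})
=u_r+\tfrac12(u_{r-1}+v_{r-1}).
\]
For $r=1$ the same lower bound on $V_r$ holds, since $V_1=u_1+\delta$.
\end{proof}

Both sides of \eqref{eq:space} will lead to the same integral. For $\lambda$ with
$\ell(\lambda)>0$, define
\begin{equation}\label{eq:J}
J_\delta(\lambda):=p\int_\lambda^\infty e^{-\delta(s-\lambda)}\,\ell(s)^{p-1}\,
\frac{\dd s}s
=\int_0^\infty e^{-w}\,\ell\big(\lambda+\tfrac w\delta\big)^p\,\dd w-\ell(\lambda)^p ,
\end{equation}
where the second form follows by integration by parts. We have
$0<\ell(\lambda+\frac w\delta)\le\log\frac1\delta+\ell(\lambda+w)$, and
$\ell(\lambda+\frac w\delta)\sim\log\frac1\delta$ as $\delta\to0$ for each $w>0$.
Hence, using dominated convergence for the limit,
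\begin{equation}\label{eq:Jasy}
\sup_{0<\delta<1}\frac{J_\delta(\lambda)}{(1+\log\frac1\delta)^p}<\infty
\qquad\text{and}\qquad
\lim_{\delta\to0}\frac{J_\delta(\lambda)}{(\log\frac1\delta)^p}=1 .
\end{equation}

\section{Upper bound}\label{sec:upper}

In this section $\lambda:=e^{6p+\theta-\gamma}$, so that $\ell(\lambda)=6p$.

\begin{proposition}\label{prop:upper}
For all $t>0$ and $\delta\in(0,1)$ we have
$\M_\delta(t)\le1+e^{3\lambda t}J_\delta(\lambda)$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Since $\cU_{B(0,\epsilon)}\le e\,g_{\epsilon^2/2}$, the moment in \eqref{eq:main} is
at most $(e/2)^h\,\M_{\epsilon^2}(t)$. Now apply Proposition~\ref{prop:upper} and
\eqref{eq:Jasy}.
\end{proof}

Adding one collision to a diagram will correspond to applying the positive operator
\[
Tf(s):=\int_\lambda^\infty\frac{2s}{2s+s'}\,\frac{f(s')}{\ell(s')}\,
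\frac{\dd s'}{s'},\qquad s\ge\lambda .
\]
If the factor $2s/(2s+s')$ were $\mathbf 1_{\{s'<s\}}$, then $\sum_k(qT)^k1$ would
equal $(\ell/\ell(\lambda))^q$. The next lemma shows that the softer cutoff costs
only a constant.

\begin{lemma}\label{lem:super}
On $[\lambda,\infty)$ we have $\sum_{k\ge0}(qT)^k1\le\ell^{\,q}$.
\end{lemma}

\begin{proof}
This is trivial for $q=0$, so let $q\ge1$. Put $n:=\ell-4p$, so that $n\ge2p$ on
$[\lambda,\infty)$, and take
\[
F:=\ell\,n^{q-1}=n^q+4p\,n^{q-1}.
\]
In $TF(s)$, bound $2s/(2s+s')$ by $1$ when $s'\le s$, and by $2e^{-w}$ when
$s'=se^w>s$. As $\dd n(s')=\dd s'/s'$, this gives
\[
qTF(s)\le n(s)^q-n(\lambda)^q+2q\int_0^\infty e^{-w}\,(n(s)+w)^{q-1}\,\dd w .
\]
Since $n\ge2p$, we have $(n+w)^{q-1}\le n^{q-1}e^{(q-1)w/n}\le n^{q-1}e^{w/2}$. So
the last term is at most $4q\,n(s)^{q-1}$. Also $n(\lambda)^q\ge1$, and therefore
\[
1+qTF\le F .
\]
Iterating this inequality gives $\sum_{k=0}^N(qT)^k1\le F\le\ell^{\,q}$ for every
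$N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a pattern of length $m$, and call $A$ the corresponding time integral in
\eqref{eq:formula}. On its domain $\sum_{r=1}^m(u_r+v_r)<t$, so we may insert the
factor $e^{3\lambda t}e^{-\lambda\sum_{r=1}^m(3u_r+v_r)}\ge1$ and then let every
$u_r,v_r$ range over $(0,\infty)$. Use the upper bound in \eqref{eq:space}, with
\[
\frac2{2u_r+u_{r-1}+v_{r-1}}
=2\int_\lambda^\infty e^{-(s_r-\lambda)(2u_r+u_{r-1}+v_{r-1})}\,\dd s_r .
\]
Setting $s_{m+1}:=\lambda$, the exponents add up to
\begin{multline*}
\lambda\sum_{r=1}^m(3u_r+v_r)+\sum_{r=1}^m(s_r-\lambda)(2u_r+u_{r-1}+v_{r-1})\\
=\delta(s_1-\lambda)+\sum_{r=1}^m\big[(2s_r+s_{r+1})\,u_r+s_{r+1}\,v_r\big].
\end{multline*}
The integrals over the $u_r$ and $v_r$ now factorise, and \eqref{eq:laplace} yields
\[
A\le e^{3\lambda t}\int_{(\lambda,\infty)^m}e^{-\delta(s_1-\lambda)}
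\prod_{r=1}^m\frac{2}{(2s_r+s_{r+1})\,\ell(s_{r+1})}\,\dd\vec s .
\]
The factor with $r=m$ is at most
$\frac1{s_m}=\frac1{s_1}\prod_{r=1}^{m-1}\frac{s_r}{s_{r+1}}$. Consequently
\[
A\le e^{3\lambda t}\int_\lambda^\infty e^{-\delta(s-\lambda)}\,(T^{m-1}1)(s)\,
\frac{\dd s}s .
\]
Summing over the $pq^{m-1}$ patterns and over $m$, and applying
Lemma~\ref{lem:super}, we obtain
\[
\M_\delta(t)-1\le e^{3\lambda t}\,p\int_\lambda^\infty e^{-\delta(s-\lambda)}\,
\ell(s)^q\,\frac{\dd s}s=e^{3\lambda t}J_\delta(\lambda).\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

Let $G_\theta^{*p}$ denote the $p$-fold convolution of $G_\theta$ on $(0,\infty)$.
It is strictly positive because $G_\theta$ is.

\begin{proposition}\label{prop:lower}
For every $t>0$,
\[
\liminf_{\delta\to0}\frac{\M_\delta(t)}{(\log\frac1\delta)^p}
\ge\int_0^tG_\theta^{*p}(v)\,\dd v>0 .
\]
\end{proposition}

\begin{proof}
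By \eqref{eq:formula} and the lower bound in \eqref{eq:space}, we have
$\M_\delta(t)\ge\mu_\delta([0,t])$, where $\mu_\delta$ is the measure on
$[0,\infty)$ given by
\[
\mu_\delta(E):=\sum_{m\ge1}pq^{m-1}\int_{(0,\infty)^{2m}}\mathbf 1_E(b_m)
\prod_{r=1}^m\frac{G_\theta(v_r)}{\delta+a_r}\,\dd\vec u\,\dd\vec v .
\]
We compute its Laplace transform at any $\lambda$ with $\ell(\lambda)>0$. Set
$s_{m+1}:=\lambda$ and write, for $r=m,\dots,1$,
\[
\frac1{\delta+a_r}=\int_{s_{r+1}}^\infty e^{-(s_r-s_{r+1})(\delta+a_r)}\,\dd s_r .
\]
This time the exponents add up to
\[
\lambda b_m+\sum_{r=1}^m(s_r-s_{r+1})(\delta+a_r)
=\delta(s_1-\lambda)+\sum_{r=1}^m(s_r\,u_r+s_{r+1}\,v_r).
\]
Integrate over the $u_r$ and $v_r$ using \eqref{eq:laplace}. The remaining integrand
is symmetric in $s_2,\dots,s_m$, and
$\int_\lambda^s\frac{\dd s'}{s'\ell(s')}=\log\frac{\ell(s)}{\ell(\lambda)}$. Hence
\begin{align*}
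\int e^{-\lambda b}\,\mu_\delta(\dd b)
&=\sum_{m\ge1}pq^{m-1}\int_{\lambda<s_m<\dots<s_1}e^{-\delta(s_1-\lambda)}
\prod_{r=1}^m\frac{1}{s_r\,\ell(s_{r+1})}\,\dd\vec s\\
&=\frac p{\ell(\lambda)}\int_\lambda^\infty e^{-\delta(s-\lambda)}
\sum_{m\ge1}\frac1{(m-1)!}\Big(q\log\frac{\ell(s)}{\ell(\lambda)}\Big)^{m-1}
\frac{\dd s}s
\ =\ \frac{J_\delta(\lambda)}{\ell(\lambda)^p}.
\end{align*}
By \eqref{eq:Jasy}, the Laplace transform of $(\log\frac1\delta)^{-p}\mu_\delta$
converges to $\ell(\lambda)^{-p}$ for every $\lambda>e^{\theta-\gamma}$. By
\eqref{eq:laplace}, this limit is the Laplace transform of
$G_\theta^{*p}(v)\,\dd v$.

We conclude with the extended continuity theorem
\cite[Section~XIII.1, Theorem~2a]{F71}: if the Laplace transforms of measures
$\nu_n$ on $[0,\infty)$ converge, for all sufficiently large $\lambda$, to the finite
Laplace transform of a measure $\nu$, then $\nu_n([0,t])\to\nu([0,t])$ whenever
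$\nu(\{t\})=0$. It gives
$(\log\frac1\delta)^{-p}\mu_\delta([0,t])\to\int_0^tG_\theta^{*p}(v)\,\dd v$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $|x-y|<\epsilon$, then $|y|^2\le2|x|^2+2\epsilon^2$, and so
$g_{\epsilon^2/2}(x)\le2e\,g_{\epsilon^2}(y)$. Averaging over $y\in B(x,\epsilon)$
gives
\[
g_{\epsilon^2/2}(x)\le2e\int_{\R^2}g_{\epsilon^2}(y)\,\cU_{B(y,\epsilon)}(x)\,\dd y .
\]
By Jensen's inequality and the translation invariance of the moments,
\[
\M_{\epsilon^2}(t)\le(4e)^h\int_{\R^2}g_{\epsilon^2}(y)\,
\E\big[\SHF^\theta_t(\cU_{B(y,\epsilon)})^h\big]\,\dd y
=(4e)^h\,\E\big[\SHF^\theta_t(\cU_{B(0,\epsilon)})^h\big].
\]
Proposition~\ref{prop:lower} now gives the lower bound in \eqref{eq:main} for all
$\epsilon$ below some $\epsilon_0>0$. For $\epsilon\in[\epsilon_0,1)$ it follows,
after decreasing $c$, from $\M_{\epsilon^2}(t)\ge1$.
\end{proof}

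\end{document}
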